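\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Id}{\mathrm{Id}}

\title[Contraction of the entropic cost]{Contraction of the entropic cost\\ by delaying the control}
\author{Claude}
\date{Autonomous unpublished manuscript}

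\begin{document}

\begin{abstract}
Gentil, L\'eonard and Ripani proved two contraction inequalities for the entropic cost along a Kolmogorov semigroup, one involving the convexity of the potential and the other the dimension. We give a short pathwise proof of both. Up to an entropy term, the cost is the least energy needed to steer the diffusion from one marginal to the other. The first inequality says that the steering can be postponed, and follows from Gronwall's lemma. The second is obtained by adding one Gaussian vector to the path. No duality, gradient estimate or regularity of the semigroup is needed.
\end{abstract}

\maketitle

\noindent
{\sc R\'esum\'e.} Nous donnons une preuve trajectorielle courte des deux in\'egalit\'es de contraction de Gentil, L\'eonard et Ripani pour le co\^ut entropique. La premi\`ere s'obtient en retardant un contr\^ole, la seconde en ajoutant un vecteur gaussien \`a la trajectoire.

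\section{Introduction}

This note gives a direct proof of the contraction theorem of Gentil, L\'eonard and Ripani \cite[Section~6]{GLR17}. We begin with the classical inequalities on which that theorem is modelled.

\subsection*{Contraction of the Wasserstein cost}
Let $(T_t)_{t\ge0}$ be the semigroup on $\R^n$ generated by $\frac12(\Delta-\nabla V\cdot\nabla)$, and let $\mu T_t$ be the law at time $t$ of the diffusion started from $\mu$. If $\Hess(V)\ge\lambda\,\Id$, then
\[
W_2^2(\mu T_t,\nu T_t)\le e^{-\lambda t}\,W_2^2(\mu,\nu),
\]
and if $V=0$, then
\[
W_2^2(\mu T_t,\nu T_s)\le W_2^2(\mu,\nu)+n(\sqrt t-\sqrt s)^2 .
\]
See \cite{vRS05,BGL15} for general versions. In $\R^n$ each has a well-known proof by coupling. For the first, one drives two diffusions with the same Brownian motion. For the second, one adds $\sqrt t\,G$ and $\sqrt s\,G$ to the two coordinates of a coupling, with the same Gaussian vector $G$.

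\subsection*{Contraction of the entropic cost}
The entropic cost is the value of the Schr\"odinger problem: one minimizes, among the couplings of $\mu$ and $\nu$, the relative entropy with respect to the joint law of the diffusion at two times. Analogues of both inequalities for this cost are proved in \cite{GLR17} and restated as Theorem~\ref{thm} below. In the first analogue the two measures evolve for different times, and the time horizon of the cost changes as well.

\subsection*{Aim of the paper}
We show that the coupling proofs also work for the entropic cost. Consider a control which steers the diffusion from $\mu$ to $\nu$ during $[0,\tau]$. Let $Y^r_s$ be the position at time $s$ when this control is switched off at time $r$, all the processes $Y^r$ being driven by the same noise. Our proof consists in reading this family along a curve:
\[
Z_s=Y_s^{\theta(s)},\qquad u\le s\le \tau+t,
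\]
where $\theta(s)$ increases from $0$ to $\tau$. The process $Z$ goes from $\mu T_u$ to $\nu T_t$. It is again a controlled diffusion, and Gronwall's lemma bounds its control pointwise. This gives the first inequality. The second only requires interpolating linearly between $\sqrt t\,G$ and $\sqrt s\,G$.

The only other ingredient is the classical identity between entropy and energy. It involves no curvature, and we include its proof from the basic theorems of stochastic calculus.

\subsection*{Organization of the paper}
Section~\ref{sec-ref} fixes the notation. The entropic cost and its control formulation are recalled in Section~\ref{sec-cost}. The theorem is stated and proved in Section~\ref{sec-contr}. Section~\ref{sec-ex} makes the construction explicit in two Gaussian cases.

\subsection*{Literature}
Besides the contraction theorem, which is its principal new result, \cite{GLR17} revisits the dual formula of Mikami and Thieullen and the Benamou--Brenier type formula of Chen, Georgiou and Pavon. Neither formula is used or reproved here. The original proof of the contraction theorem combines the dual formula with two commutation inequalities between $T_t$ and $\psi\mapsto\log T_\tau e^\psi$. One is obtained from a semigroup interpolation, the Bakry--\'Emery gradient bound and a differential system for the time parameters. The other is quoted from \cite{BGL15}. Different contraction inequalities, for a symmetrized cost and smooth marginals, were later derived with the Benamou--Brenier type formula, in \cite{Rip19} for the Euclidean heat flow and in \cite[Theorem~37]{GLR20} on compact manifolds.

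Several ideas below are borrowed. The identity between entropy and energy is due to F\"ollmer \cite{Fol85}; see also \cite{DP91,Leo12}. Our proof of it follows \cite{Leh13}. It was combined with synchronous coupling in \cite{DGW04,CG14} to prove transport and functional inequalities. The related Bou\'e--Dupuis formula gives Gaussian hypercontractivity in \cite{HW21}, and forcing two diffusions to meet by means of a drift is the method of \cite{ATW06}. The family $(Y^r)$ is the one behind the Alekseev--Gr\"obner formula; see \cite{DMS20} for stochastic versions. Closest to our construction is the device of running a semigroup along a curve of measures for a time which depends on the parameter of the curve. It appears in \cite{DS08} and was applied to the Schr\"odinger problem in \cite{Rip19,BM18,MTV20}. The process $Z$ is a pathwise version of it, since $Z_s$ has law $\mathrm{Law}(Y^{\theta(s)}_{\theta(s)})\,T_{s-\theta(s)}$. The contribution of this note is Lemma~\ref{lem} and the resulting proof, which we have not seen elsewhere.

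\section{The reference diffusion}\label{sec-ref}

\subsection*{Notation}
The relative entropy is $H(p|r)=\int\log(dp/dr)\,dp$ if $p\ll r$, and $+\infty$ otherwise. Between probability measures it is nonnegative, it decreases when both are pushed forward by the same map, and it is weakly lower semicontinuous. The set of couplings of $\mu$ and $\nu$ is $\Pi(\mu,\nu)$.

\subsection*{The diffusion and its semigroup}
Throughout, $V$ is a $C^2$ function on $\R^n$ with $\Hess(V)\ge\lambda\,\Id$ for some $\lambda\in\R$. The drift $F=-\nabla V/2$ is locally Lipschitz and
\begin{equation}\label{mono}
(F(x)-F(y))\cdot(x-y)\le-\tfrac\lambda2\,|x-y|^2,\qquad x,y\in\R^n.
\end{equation}
For every $x\in\R^n$ and every continuous path $w$ starting at $0$, the equation
\begin{equation}\label{ode}
y_s=x+\int_0^sF(y_q)\,dq+w_s
\end{equation}
has a unique solution. It is global, because \eqref{mono} gives $\frac{d}{ds}|y-w|\le-\frac\lambda2|y-w|+|F(w)|$. Moreover $y_s$ is a measurable function of $x$ and $(w_q)_{q\le s}$. All stochastic equations below are solved path by path in this way.

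When $w$ is a Brownian motion, $y$ is the diffusion with transition kernels $T_t(x,dy)$. It is reversible for $m=e^{-V}dx$, so that $(fm)T_t=(T_tf)\,m$. For $\tau>0$ and a measure $\mu$ on $\R^n$ we put
\[
R^\tau_\mu(dxdy)=\mu(dx)\,T_\tau(x,dy).
\]

\section{Entropic cost and controlled paths}\label{sec-cost}

\begin{definition}[Entropic cost]
For probability measures $\mu,\nu$ on $\R^n$ and $\ep,b,\tau>0$, let
\[
\A^\ep_b(\mu,\nu)=\ep\inf_{\pi\in\Pi(\mu,\nu)}H(\pi|R^{\ep b}_m),
\qquad
\C_\tau(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}H(\pi|R^\tau_\mu),
\]
and $\A^\ep=\A^\ep_1$.
\end{definition}

The first quantity is the cost of \cite{GLR17}. The second is always well defined in $[0,\infty]$. If $\mu=fm$, then $R^\tau_\mu=f(x)R^\tau_m$. Hence, whenever $H(\mu|m)$ is finite,
\begin{equation}\label{chain}
\A^\ep_b(\mu,\nu)=\ep H(\mu|m)+\ep\,\C_{\ep b}(\mu,\nu).
\end{equation}

\begin{definition}[Controlled path]
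Consider any filtered probability space carrying an $(\FF_s)_{s\ge0}$-Brownian motion $B$. A controlled path on a compact interval $I\subset[0,\infty)$ is a continuous adapted process $(X_s)_{s\in I}$ such that
\[
dX_s=[F(X_s)+a_s]\,ds+dB_s ,
\]
where the control $a$ is progressively measurable and has finite energy
\[
\En(a)=\frac12\,E\int_I|a_s|^2\,ds .
\]
It goes from $\mu$ to $\nu$ if these are its laws at the left and right ends of $I$.
\end{definition}

The next result is classical. Its proof uses Girsanov's theorem and the representation of martingales as stochastic integrals in the filtration generated by a Brownian motion and an independent initial variable \cite[Ch.~III]{JS03}.

\begin{proposition}[Entropy and energy]\label{prop}
Let $I$ have length $\tau>0$. Then $\C_\tau(\mu,\nu)$ is the infimum of the energies of the controlled paths on $I$ going from $\mu$ to $\nu$, with $\inf\emptyset=\infty$.
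\end{proposition}

\begin{proof}
After a shift of time, $I=[0,\tau]$. Given a process $a$, we write $\sigma_k=\tau\wedge\inf\{s:\int_0^s|a_q|^2dq\ge k\}$.

Let $X$ be a controlled path from $\mu$ to $\nu$ under $\PP$. Let $X^k$ start at $X_0$ and have control $a\mathbf 1_{[0,\sigma_k]}$. By Girsanov's theorem,
\[
\QQ_k=\exp\Big(-\int_0^{\sigma_k}a\cdot dB-\frac12\int_0^{\sigma_k}|a|^2ds\Big)\,\PP
\]
is a probability measure, equal to $\PP$ on $\FF_0$, under which $B+\int_0^{\cdot\wedge\sigma_k}a\,ds$ is an $(\FF_s)$-Brownian motion. So $(X_0,X^k_\tau)$ has law $R^\tau_\mu$ under $\QQ_k$, and its law $\pi_k$ under $\PP$ satisfies
\[
H(\pi_k|R^\tau_\mu)\le H(\PP|\QQ_k)\le\En(a).
\]
Almost surely $X^k=X$ for large $k$. Lower semicontinuity gives $\C_\tau(\mu,\nu)\le\En(a)$.

Conversely, let $\pi=hR^\tau_\mu\in\Pi(\mu,\nu)$ have finite entropy. Under some $\QQ$, let $X$ be the uncontrolled diffusion with initial law $\mu$, driven by a Brownian motion $W$, in the filtration generated by $X_0$ and $W$. Put
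\[
M_s=E_\QQ[h(X_0,X_\tau)\mid\FF_s],\qquad \PP=M_\tau\,\QQ .
\]
Under $\PP$ the pair $(X_0,X_\tau)$ has law $\pi$. Since $\pi$ and $R^\tau_\mu$ have the same first marginal, $M_0=1$. Thus $M=1+\int_0^\cdot\zeta\cdot dW$ for some predictable $\zeta$ vanishing after $\tau$. Under $\PP$, the process $M$ almost surely stays positive. With $a=\zeta/M$, Girsanov's theorem shows that $B=W-\int_0^\cdot a\,ds$ is a $\PP$-Brownian motion, and It\^o's formula gives $d\log M=a\cdot dB+\frac12|a|^2ds$. By Jensen's inequality,
\[
\frac12E_\PP\int_0^{\sigma_k}|a|^2ds=E_\QQ[M_{\sigma_k}\log M_{\sigma_k}]\le E_\QQ[M_\tau\log M_\tau]=H(\pi|R^\tau_\mu).
\]
Letting $k\to\infty$, we see that $X$ is, under $\PP$, a controlled path from $\mu$ to $\nu$ with energy at most $H(\pi|R^\tau_\mu)$.
\end{proof}

\section{The contraction inequalities}\label{sec-contr}

As in \cite{GLR17}, the relative entropies written in the following statement are assumed to be finite, so that the right-hand sides make sense.

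\begin{theorem}[Gentil--L\'eonard--Ripani]\label{thm}
Let $\ep>0$, let $s,t\ge0$, and let $f,g$ be probability densities with respect to $m$.
\begin{enumerate}[(a)]
\item Assume that $\Hess(V)\ge\lambda\,\Id$. Let $b>0$, with $b<-\frac1{\lambda\ep}\log(1-e^{-\lambda t})$ if $\lambda>0$, and put
\begin{align*}
u&=t+\frac1\lambda\log\frac{e^{-\ep\lambda b}}{1+e^{\lambda t}(e^{-\ep\lambda b}-1)},\\
v&=-\frac1{\lambda\ep}\log\big(1+e^{\lambda t}(e^{-\ep\lambda b}-1)\big),
\end{align*}
to be read as $u=t$ and $v=b$ if $\lambda=0$. Then
\[
\A^\ep_b(T_uf\,m,T_tg\,m)\le\A^\ep_v(fm,gm)+\ep\,[H(T_uf\,m|m)-H(fm|m)].
\]
\item Assume that $V=0$. Then
\begin{multline*}
\A^\ep(T_tf\,m,T_sg\,m)\le\A^\ep(fm,gm)+\frac n2(\sqrt t-\sqrt s)^2\\
+\ep\,[H(T_tf\,m|m)-H(fm|m)].
\end{multline*}
\end{enumerate}
\end{theorem}

Part (a) is the case $\kappa=1$ of the following lemma.

\begin{lemma}[Delaying a control]\label{lem}
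Let $\tau,\beta>0$ and $t,u\ge0$ satisfy $\tau+t=u+\beta$, and put
\[
\kappa=e^{-\lambda t}\,\frac{1-e^{-\lambda\tau}}{1-e^{-\lambda\beta}}
\qquad(\kappa=\tau/\beta\ \text{ if }\lambda=0).
\]
Then, for all probability measures $\mu,\nu$ on $\R^n$,
\begin{equation}\label{main}
\C_\beta(\mu T_u,\nu T_t)\le\kappa\,\C_\tau(\mu,\nu).
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=\tau+t=u+\beta$. Let $X$ be a controlled path on $[0,\tau]$ from $\mu$ to $\nu$, with control $a$. By Proposition~\ref{prop}, it suffices to construct a controlled path on $[u,\ell]$ from $\mu T_u$ to $\nu T_t$ with energy at most $\kappa\,\En(a)$.

\smallskip
\emph{Switching the control off.} For $0\le r\le\tau$, let $Y^r$ solve
\[
dY^r_s=[F(Y^r_s)+a_s\mathbf 1_{\{s\le r\}}]\,ds+dB_s,\qquad Y^r_0=X_0,\qquad 0\le s\le\ell .
\]
The path $Y^0$ is uncontrolled, so $Y^0_u$ has law $\mu T_u$. The path $Y^\tau$ follows $X$ until time $\tau$ and is uncontrolled afterwards, so $Y^\tau_\ell$ has law $\nu T_t$. For $r\le r'$ the noise cancels in $D=Y^{r'}-Y^r$, and \eqref{mono} gives $\frac d{ds}|D|\le-\frac\lambda2|D|+|a|\mathbf 1_{[r,r']}$ almost everywhere. By Gronwall's lemma,
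\begin{equation}\label{gron}
|Y^{r'}_s-Y^r_s|\le e^{-\lambda s/2}\int_r^{r'}e^{\lambda q/2}|a_q|\,dq,\qquad0\le s\le\ell .
\end{equation}
In particular $(r,s)\mapsto Y^r_s$ is continuous.

\smallskip
\emph{The delay.} Let $S(s)=\int_0^se^{\lambda q}dq$, so that $\kappa=S(\tau)/[S(\ell)-S(u)]$. The relation
\[
S(\theta(s))=\kappa\,[S(s)-S(u)]
\]
defines a smooth increasing bijection $\theta:[u,\ell]\to[0,\tau]$, with
\begin{equation}\label{clock}
\theta'(s)=\kappa\,e^{\lambda(s-\theta(s))}.
\end{equation}
We have $\theta(s)\le s$, because $S(s)-S(\theta(s))$ is an affine function of $S(s)$ which is nonnegative at $s=u$ and at $s=\ell$.

\smallskip
\emph{The new path.} The process $Z_s=Y_s^{\theta(s)}$, $u\le s\le\ell$, is continuous and adapted. Its endpoints $Y^0_u$ and $Y^\tau_\ell$ have the required laws. To find its control, put
\[
U_s=Z_s-B_s-\int_u^sF(Z_q)\,dq .
\]
Since $\theta(s)\le s$, the path $Y^{\theta(s)}$ is uncontrolled after time $s$. Hence, for $s<s'$,
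\[
U_{s'}-U_s=\big(Y^{\theta(s')}_{s'}-Y^{\theta(s)}_{s'}\big)+\int_s^{s'}\big[F(Y^{\theta(s)}_q)-F(Z_q)\big]\,dq .
\]
By \eqref{gron}, the first term has norm at most
\[
e^{-\lambda s'/2}\int_s^{s'}e^{\lambda\theta(q)/2}\,|a_{\theta(q)}|\,\theta'(q)\,dq .
\]
In the second term, the integrand is bounded uniformly in $(s,q)$ along each sample path, and it tends to $0$ as $q\downarrow s$. So $U$ is absolutely continuous. Dividing by $s'-s$, letting $s'\downarrow s$ and using \eqref{clock}, we find that its derivative $c$ satisfies, for almost every $s$,
\[
|c_s|^2\le e^{-\lambda(s-\theta(s))}\,\theta'(s)^2\,|a_{\theta(s)}|^2=\kappa\,\theta'(s)\,|a_{\theta(s)}|^2 .
\]
As a limit of left difference quotients of the continuous adapted process $U$, the derivative $c$ can be chosen progressively measurable. Thus $Z$ is a controlled path with control $c$, and $\int_u^\ell|c_s|^2ds\le\kappa\int_0^\tau|a_r|^2dr$.
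\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\mu=fm$ and $\nu=gm$.

(a) Put $\beta=\ep b$ and $\tau=\ep v$. If $\lambda=0$, then $\tau=\beta$ and $u=t$. Otherwise the restriction on $b$ makes the logarithms well defined, and the definitions of $u$ and $v$ read
\[
u+\beta=\tau+t,\qquad 1-e^{-\lambda\tau}=e^{\lambda t}(1-e^{-\lambda\beta}).
\]
They imply $\tau>0$ and $e^{\lambda u}-1=e^{\lambda\tau}(e^{\lambda t}-1)$, hence $u\ge0$. In both cases Lemma~\ref{lem} applies with $\kappa=1$, and gives
\[
\C_{\ep b}(\mu T_u,\nu T_t)\le\C_{\ep v}(\mu,\nu).
\]
By \eqref{chain}, this is the announced inequality.

(b) Let $X$ be a controlled path on $[0,\ep]$ from $\mu$ to $\nu$, with control $a$. Enlarge the probability space by an independent standard Gaussian vector $G$, included in $\FF_0$, and put
\[
Z_r=X_r+\Big[\sqrt t+\frac r\ep(\sqrt s-\sqrt t)\Big]G,\qquad0\le r\le\ep .
\]
Since $F=0$, this is a controlled path from $\mu T_t$ to $\nu T_s$, with control $a_r+(\sqrt s-\sqrt t)G/\ep$. The vector $G$ is centred and independent of $a$, so the energy of $Z$ is $\En(a)+n(\sqrt t-\sqrt s)^2/(2\ep)$. Proposition~\ref{prop} gives
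\[
\ep\,\C_\ep(\mu T_t,\nu T_s)\le\ep\,\C_\ep(\mu,\nu)+\frac n2(\sqrt t-\sqrt s)^2,
\]
and \eqref{chain} concludes the proof.
\end{proof}

\begin{remarks}\
\begin{enumerate}[(1)]
\item The inequalities for $\C$ hold for arbitrary probability measures. The hypotheses (Reg1) and (Reg2) of \cite{GLR17} play no role in them. Nor does the gradient form of the drift: Lemma~\ref{lem} holds for every locally Lipschitz $F$ satisfying \eqref{mono}.
\item The choice $u=t$, $\beta=\tau$ in \eqref{main} gives
\[
\C_\tau(\mu T_t,\nu T_t)\le e^{-\lambda t}\,\C_\tau(\mu,\nu),
\]
which has the same form as the Wasserstein inequality. Compare \cite[Theorem~37]{GLR20} for the symmetrized cost.
\end{enumerate}
\end{remarks}

\section{Examples}\label{sec-ex}

\subsection*{Heat semigroup}
Take $V=0$, $\lambda=0$, $\beta=\tau$ and $u=t$. Then $\theta(s)=s-t$ and
\[
Z_s=X_0+B_s+\int_0^{s-t}a_q\,dq,\qquad c_s=a_{s-t}.
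\]
The noise is unchanged, and the same control is applied $t$ units of time later.

\subsection*{Ornstein--Uhlenbeck semigroup}
Take $V=\lambda|x|^2/2$ with $\lambda\ne0$. Then
\[
Y^r_s=Y^0_s+\int_0^{r\wedge s}e^{-\lambda(s-q)/2}a_q\,dq,
\qquad
c_s=\theta'(s)\,e^{-\lambda(s-\theta(s))/2}\,a_{\theta(s)} .
\]
This case shows that the constant in \eqref{main} is optimal. Let $\mu$ be Gaussian, let $\nu$ be the translate of $\mu T_\tau$ by $z\ne0$, and put $\gamma_\tau=(1-e^{-\lambda\tau})/\lambda$. Taking means, we see that any control from $\mu$ to $\nu$ satisfies
\[
\int_0^\tau e^{-\lambda(\tau-q)/2}\,E[a_q]\,dq=z .
\]
By the Cauchy--Schwarz inequality its energy is at least $|z|^2/(2\gamma_\tau)$. The control $a_q=e^{-\lambda(\tau-q)/2}z/\gamma_\tau$ is admissible and attains this bound, so $\C_\tau(\mu,\nu)=|z|^2/(2\gamma_\tau)$. Since $\nu T_t$ is the translate of $(\mu T_u)T_\beta$ by $e^{-\lambda t/2}z$, the same computation gives
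\[
\C_\beta(\mu T_u,\nu T_t)=\frac{e^{-\lambda t}|z|^2}{2\gamma_\beta}=\kappa\,\C_\tau(\mu,\nu).
\]

\end{document}
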